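# The optimal time exponent of dynamic message passing for unidirectional dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dynamic message-passing equations give the exact marginals of unidirectional processes on trees. For pairwise models with $M$ neighbor-dependent transitions, Lokhov, Mézard and Zdeborová conjectured a cost of $T^{2M-1}$ per edge up to time $T$, and asked whether it is minimal. We determine the optimal exponent for every pairwise model with linearly ordered states. It is the number $L$ of *visible* transitions, which can be read off the reaction scheme. We give exact equations, iterated in physical time, that cost $O(T^L)$ per edge. This lowers the cost of rumor spreading from $T^3$ to $T^2$, and that of its four-state extension from $T^5$ to $T^3$. Under the strong exponential time hypothesis, no algorithm that accepts time-dependent rates has a smaller exponent, for any scheme. For the rumor model and its extensions with constant rates, we prove unconditionally that exact message passing must send $\Omega(T^M)$ numbers across an edge, even on trees of bounded degree.

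## I. Introduction

In epidemics, rumors and failure cascades, each node of a network moves through a list of states and never returns to an earlier one. On a tree, the marginals of such a process follow from the dynamic cavity method [1], whose variables are whole trajectories. For the SI and SIR models the method reduces to recursions whose cost is linear in the horizon $T$ [2].

Lokhov, Mézard and Zdeborová [3] showed how to obtain such dynamic message-passing (DMP) equations when several transitions depend on the neighbors. Their cost per edge is $T^3$ for rumor spreading and $T^5$ for a four-state model. They conjectured $T^{2M-1}$ for $M$ non-trivial transitions, and asked for either a faster scheme or a proof of minimality.

Savings are known in special cases. With one flipping time per node, running sums remove a factor $T$ from belief propagation [4,5]. Sun, Saad and Lokhov [6] obtained exact equations of cost $T^2$ for a particular model with two flipping times, namely two cooperating SI processes. Matrix-product methods [7] treat general dynamics but rely on truncation. A finite system of differential equations has been given for ensemble averages in continuous time [8], whereas we consider single instances in discrete time. We know of no earlier improvement of the general exponent, and of no matching lower bound.

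Here we answer the question of [3] in three steps.

1. We attach an integer $L$ to each reaction scheme and construct exact DMP equations of cost $T^L$ per edge. For all the pairwise models of [3], $L=M$.
2. We show that $L$ is optimal for every scheme with time-dependent rates, under a standard complexity hypothesis. Since $L$ can be arbitrarily large when $M=1$, no function of $M$ alone bounds the exponent in this setting.
3. For the rumor model and its extensions with constant rates, we prove a matching bound on the size of the messages, without any hypothesis.

Section II recalls the cavity method, and Sec. III defines the models and $L$. The equations are stated in Sec. IV and the lower bounds in Sec. V. The proofs are in the appendices. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on the reaction scheme.

## II. Dynamic belief propagation

Let $G=(V,E)$ be a connected graph with $N\ge2$ nodes. The initial states $\sigma_i^0$ are independent, with laws given by row vectors $\pi_i$. At step $t$, which leads from time $t$ to time $t+1$, all nodes are updated independently with probabilities $w_i^t(\sigma_i^{t+1}\mid\sigma_i^t,\sigma^t_{\partial i})$. We want the row vectors $P_i^t$ of marginals for $t\le T$.

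Suppose that $G$ is a tree. The *cavity dynamics* on $k\to i$ is the dynamics of the branch on the $k$ side of this edge, when $k$ sees $i$ follow a prescribed sequence of states $\xi$. It is defined for any sequence $\xi$, and $\mathbb E^\xi_{k\to i}$ denotes its expectation. Grouping the factors of the joint law by branch gives

$$
\Pr(\sigma_i^0,\dots,\sigma_i^t=\xi)=\pi_i(\xi_0)\Big(\prod_{k\in\partial i}\mathbb E^\xi_{k\to i}\Big)\prod_{u<t}w_i^u(\xi_{u+1}\mid\xi_u,\sigma^u_{\partial i}). \tag{1}
$$

The same identity holds for $k$ within its own cavity dynamics, with the trajectory of $i$ held fixed. Together these are the dynamic belief propagation equations [1,3].

## III. Pairwise models with unidirectional dynamics

The states are $0,\dots,K-1$. A *reaction scheme* gives, for each state $a$, the set $C_a$ of neighbor states that can trigger $a\to a+1$. A node $i$ in state $a$ stays there with probability

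$$
s_i^t(a)\prod_{k\in\partial i}q_{ki}^t(a,\sigma_k^t), \tag{2}
$$

and otherwise moves to $a+1$. The parameters $s$ and $q$, which we call rates, lie in $[0,1]$, and $q_{ki}^t(a,b)=1$ for $b\notin C_a$. The last state is absorbing: $C_{K-1}=\emptyset$ and $s_i^t(K-1)=1$. A state $a$, and the transition out of it, are *non-trivial* if $C_a\neq\emptyset$. Their number is $M\geq1$.

**Definition.** The transition $a\to a+1$ is *visible* if at least one of the following holds:

- (i) $C_a\ne\emptyset$;
- (ii) $C_{a+1}\ne\emptyset$;
- (iii) there are states $b\le c$ and $a'>a$ with $C_b\cap\{a,a+1\}\neq\emptyset$ and $c\in C_{a'}$.

Otherwise it is *hidden*. The number of visible transitions is $L$.

Condition (iii) describes an echo. The jump affects a neighbor in state $b$, which can later act back on the node from state $c$.

The *minimal model* has $K=M+1$, $C_0=\{1\}$, $C_a=\{a\}$ for $1\le a<M$, and $s\equiv1$. For $M=2$ it is the rumor model of [3], and for $M=3$ it is the four-state model of [3].

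| Scheme | $M$ | $2M-1$ | $L$ |
|---|---|---|---|
| SI, SIR, SEIR | 1 | 1 | 1 |
| Rumor spreading | 2 | 3 | 2 |
| Four-state model | 3 | 5 | 3 |
| Minimal model | $M$ | $2M-1$ | $M$ |
| SIR preceded by waning immunity ($K=4$, $C_1=\{2\}$) | 1 | 1 | 2 |
| Only the last transition non-trivial, triggered by all states | 1 | 1 | $K-1$ |

The restriction $s\equiv1$ on non-trivial states loses no generality. A factor $s_i^t(a)$ can be supplied by a pendant neighbor frozen in a state of $C_a$.

## IV. Dynamic message-passing equations

### A. General scheme

Cutting the list of states at the visible transitions divides it into *phases* $0,\dots,L$. By (i) and (ii), each non-trivial state is a phase by itself, and phase $L$ contains none. Let $\Pi_p$ be the diagonal projector on phase $p$.

The probability of a visible jump is a difference, $1-s\prod q$. We label its two terms by the letters $+$ and $-$, and we label a step within a phase by $\circ$. Define $K\times K$ matrices whose only nonzero entries are

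$$
\begin{aligned}
&A_i^t(\circ)_{aa}=s_i^t(a),\\
&A_i^t(\circ)_{a,a+1}=1-s_i^t(a) &&\text{if } a\to a+1\text{ is hidden},\\
&A_i^t(+)_{a,a+1}=1,\quad A_i^t(-)_{a,a+1}=-s_i^t(a) &&\text{if } a\to a+1\text{ is visible}.
\end{aligned}
$$

Put $Q_{ki}^t(e,a,b)=q_{ki}^t(a,b)$ for $e\in\{\circ,-\}$, and $Q^t_{ki}(+,a,b)=1$. Then

$$
w_i^t(a'\mid a,\sigma_{\partial i})=\sum_e A_i^t(e)_{aa'}\prod_{k\in\partial i}Q_{ki}^t(e,a,\sigma_k). \tag{3}
$$

A *history* of length $t$ is a word $x=(p;e_0,\dots,e_{t-1})$. It starts in phase $p$ and advances by one phase at each letter $\pm$, never exceeding $L$. We write $\bar x_u$ for the lowest state of its phase at time $u$, and $xe$ for its extension by the letter $e$.

A history is *closed* if it ends in phase $L$, and *open* otherwise. The set $\mathcal O_t$ of open histories of length $t$ has $O((t+1)^{L-1})$ elements.

The dynamic variables are the row vectors $\phi$ and the scalars $\theta$ defined by

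$$
\phi_b^{k\to i}(x)=\mathbb E^{\bar x}_{k\to i}\Big[\mathbb 1[\sigma_k^t=b]\prod_{u<t}Q^u_{ki}(e_u,\bar x_u,\sigma_k^u)\Big],\qquad \theta^{k\to i}(x)=\sum_b\phi_b^{k\to i}(x). \tag{4}
$$

Thus $\theta^{k\to i}(x)$ is the probability that $k$ sends no signal to $i$ at the steps marked $\circ$ or $-$, when $i$ follows $x$. The vector $\phi$ resolves this probability by the current state of $k$. We abbreviate $\Theta^{k\to i}=\prod_{l\in\partial k\setminus i}\theta^{l\to k}$.

For a history $x$ of $i$ and a history $y=(p';f_0,\dots,f_{t-1})$ of $k$, let

$$
\begin{aligned}
\Gamma^u(e,f)_{bb'}&=Q^u_{ki}(e,\bar x_u,b)\,Q^u_{ik}(f,b,\bar x_u)\,A_k^u(f)_{bb'},\\
W(x,y)&=\pi_k\Pi_{p'}\,\Gamma^0(e_0,f_0)\cdots\Gamma^{t-1}(e_{t-1},f_{t-1}),\\
\mu_i(x)&=\pi_i\Pi_p\,A_i^0(e_0)\cdots A_i^{t-1}(e_{t-1}).
\end{aligned}
$$

For $x\in\mathcal O_t$, the DMP equations are

$$
\theta^{k\to i}(xe)=\sum_b\phi_b^{k\to i}(x)\,Q^t_{ki}(e,\bar x_t,b), \tag{5}
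$$

$$
\phi^{k\to i}(xe)=\phi^{k\to i}(x)\,\Pi_L\Gamma^t(e,\circ)+\sum_f\Big[\sum_{y\in\mathcal O_t}\Theta^{k\to i}(yf)\,W(x,y)\Big]\Gamma^t(e,f). \tag{6}
$$

The marginals follow from

$$
P_i^{t+1}=P_i^t\,\Pi_LA_i^t(\circ)+\sum_{x\in\mathcal O_t}\sum_e\mu_i(xe)\prod_{k\in\partial i}\theta^{k\to i}(xe). \tag{7}
$$

The initial conditions are $P_i^0=\pi_i$, and $\phi^{k\to i}(x)=\pi_k$ for histories of length zero.

**Theorem 1.** *Equations (5)–(7) are exact on trees. On any graph they can be iterated up to time $T$ with $O(|E|T^L)$ additions, subtractions and multiplications, keeping $O(|E|T^{L-1})$ dynamic variables. On a tree, accuracy $2^{-B}$ costs $T^L\,\mathrm{poly}(N,B,\log T)$ bit operations.*

The equations are derived in Appendix A. Evaluated term by term, the bracket in (6) costs $t^{2L-2}$ per step. This adds up to $T^{2L-1}$, the cost found in [3]. Appendix B evaluates the bracket for all $x$ at once, in time proportional to the number of histories.

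The equations are local and causal. On a graph with loops, their output at $i$ is therefore the exact marginal on the tree of non-backtracking walks from $i$. Dynamic belief propagation returns the same quantity, so the speed-up adds no approximation.

### B. Rumor spreading model

Write $q_{ki}(0,1)=1-\lambda_{ki}$ and $q_{ki}(1,1)=1-\alpha_{ki}$. An open history has at most one jump. Suppose that $x$ jumps at step $u$ with letter $e$, and $y$ at step $v<u$ with letter $\pm$. The only nonzero entry of $W(x,y)$ is then

$$
\pm\,\pi_k(0)\,(1-\lambda_{ki})^{u-v-1+\mathbb 1[e=-]}\,\big[(1-\alpha_{ki})(1-\alpha_{ik})\big]^{t-1-u}.
$$

One forward sweep gives the sums over $v<u$ for every $u$, and a backward sweep handles $v>u$. A step thus costs $O(t)$. These are running sums of the kind used in [4]. For larger $L$ the jumps of $x$ and $y$ interleave, and the difficulty is to order the sums so that no intermediate table has more than $L-1$ time arguments.

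## V. Lower bounds

### A. Arbitrary algorithms and arbitrary schemes

The strong exponential time hypothesis (SETH) [9] states that for each $\gamma>0$ there is a $k$ such that $k$-SAT on $m$ variables cannot be solved in time $O(2^{(1-\gamma)m})$.

**Theorem 2.** *Assume SETH, and fix $\delta>0$ and any reaction scheme with $L\ge2$. Consider stars with $N$ nodes whose initial laws and time-dependent rates are $B$-bit rationals. No algorithm computes the marginals of the center for all $t\le T$, to accuracy $2^{-B}$, in time $T^{L-\delta}\,\mathrm{poly}(N,B)$.*

For $L=1$, writing the output already takes time $T$. Theorems 1 and 2 therefore fix the exponent of every scheme. By the last remark of Sec. III, the bound also holds on trees of depth two when non-trivial states have no spontaneous exit.

The proof, in Appendix C, adapts the splitting of variables due to Williams [10] and polynomial interpolation in the manner of Valiant [11].

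### B. Message passing with constant rates

Cut a tree at an edge into a left and a right part. In any message-passing scheme, the marginals computed on the right depend on the initial laws on the left only through the numbers sent across that edge. We allow any number of rounds and unlimited local computation. We require only that the transmitted numbers depend continuously on the initial laws.

**Theorem 3.** *Consider the minimal model with $M\geq2$. For each large $T$ there is a tree with $O(T^M)$ nodes and maximum degree at most $M+2$, and an edge of this tree, with the following property. For Lebesgue-almost every choice of time-independent rates on the edges, any scheme that returns the exact marginals up to time $T$ for all initial laws sends at least*

$$
(1-o(1))\,(T/M)^M
$$

*real numbers across that edge.*

Equations with messages of a common size on all edges therefore cost $\Omega(|E|T^M)$, which matches Theorem 1. In particular, the rumor model has no exact closure that sends a bounded number of variables per edge and step, as the SIR equations do.

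The proof, in Appendix D, bounds the communication by the rank of a Jacobian, in the spirit of Abelson [12].

### C. Non-pairwise rules

The product form (2) cannot be dropped from Theorem 1. Take a star with $n$ leaves. Let leaf $k$ pass from $S$ to $I$ at time $t\in\{1,\dots,n\}$ with probability $p_{kt}$, and to $R$ one step later. Let the center leave $S$ exactly when at least two neighbors are in $I$.

The center is still in $S$ at time $n+1$ if and only if the $n$ infection times are distinct. This probability is the permanent of the stochastic matrix $(p_{kt})$, which is #P-hard to compute [11]. Unidirectionality alone thus does not make a model tractable on trees of unbounded degree.

## VI. Conclusion

The cost of exact message passing for a pairwise unidirectional model is governed by its visible transitions. Each contributes one factor of $T$, and the feedback between two neighbors does not double the exponent. For the rumor and four-state models, the costs $T^2$ and $T^3$ are optimal in both senses of Sec. V.

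Some cases remain open. Our lower bounds do not cover algorithms that are restricted to constant rates and are not of message-passing form, or equations restricted to identical rates on all edges. For branching state diagrams, Appendix A gives an upper bound but not a classification.

## Appendix A: Derivation of the DMP equations

**Property 1.** Let $x$ be a history of length $t$, and let each $\xi_u$ lie in the same phase as $\bar x_u$. Then

$$
\mathbb E^\xi_{k\to i}\prod_{u<t}Q^u_{ki}(e_u,\xi_u,\sigma_k^u)=\theta^{k\to i}(x).
$$

*Proof.* A phase with several states contains only trivial states, so $Q_{ki}^u(e_u,\xi_u,\cdot)=Q_{ki}^u(e_u,\bar x_u,\cdot)$. It remains to compare the two cavity dynamics.

Let $\gamma_p$ be the largest element of the sets $C_{a'}$ with $a'$ in a phase $\geq p$. Put $\gamma_p=-1$ if these sets are all empty. The sequence $\gamma_p$ is non-increasing.

If phase $p$ has several states, each of them is an endpoint of a hidden transition. Since (iii) fails for that transition, none of these states belongs to a set $C_b$ with $b\le\gamma_p$. Writing $p_u$ for the phase at time $u$, we obtain in every case

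$$
q_{ik}^u(b,\xi_u)=q_{ik}^u(b,\bar x_u)\qquad\text{for } b\le\gamma_{p_u}.
$$

Run the two dynamics with the same random numbers. They agree up to the first time $u$ at which $\sigma_k^u>\gamma_{p_u}$. By monotonicity this inequality persists in both, so all factors $Q_{ki}$ from that time on equal $1$. The two products coincide. ∎

**Property 2.** If $x$ is closed, then $\theta^{k\to i}(x\circ)=\theta^{k\to i}(x)$. This holds because phase $L$ contains only trivial states.

Insert (3) into (1) and expand over the letters. A trajectory $\xi$ contributes to a word only if it follows the phases of the corresponding history $x$. The expectation factorizes over the branches, and by Property 1 each factor equals $\theta^{k\to i}(x)$. The remaining sum over $\xi$ is a matrix product. Hence

$$
P_i^t=\sum_{|x|=t}\mu_i(x)\prod_{k\in\partial i}\theta^{k\to i}(x). \tag{A1}
$$

Apply the same expansion to node $k$ in (4). The neighbors $l\neq i$ give $\Theta^{k\to i}(y)$. The fixed neighbor $i$ gives the factors $Q_{ik}$, and the observable in (4) gives the factors $Q_{ki}$. Hence

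$$
\phi^{k\to i}(x)=\sum_{|y|=t}\Theta^{k\to i}(y)\,W(x,y). \tag{A2}
$$

Equation (5) follows from (4), because the law of $\sigma_k^0,\dots,\sigma_k^t$ depends only on $\bar x_0,\dots,\bar x_{t-1}$.

For (6), write (A2) at length $t+1$ and split the sum according to whether the prefix $y$ of length $t$ is open or closed. The open prefixes give the second term of (6). The vector $W(x,y)$ is supported on the final phase of $y$, so the closed terms of (A2) sum to $\phi^{k\to i}(x)\Pi_L$. They can only be extended by $\circ$, and by Property 2 they give the first term of (6). The same splitting of (A1) gives (7).

*Branching diagrams.* Suppose that the transitions form any acyclic graph, that staying has the form (2), and that each jump probability is a sum of boundedly many products over the neighbors. Use one letter for each such term. Merge into a final phase all states from which no neighbor-dependent transition can be reached, and let every other state be a phase by itself. Properties 1 and 2 are then immediate, and this appendix and the next apply unchanged. The exponent is the largest number of jumps a node can make up to its entry into the final phase.

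## Appendix B: Fast evaluation of the DMP equations

Equations (5) and (7) and the update of $\mu_i$ cost $O(1)$ per history and edge. So do the products $\Theta$, if one uses prefix and suffix products over the neighbors. For $L=1$ there is a single open history, and $W$ is updated by one matrix product per step. The operation count in Theorem 1 therefore follows from the next statement.

**Property 3.** Let $m=L-1\geq1$ and $t\geq1$. Given $g:\mathcal O_t\to\mathbb R$, the vectors $\sum_y g(y)W(x,y)$ for all $x\in\mathcal O_t$ can be computed with $O(t^m)$ additions and multiplications.

*Proof.* Classify the pairs $(x,y)$ by their initial phases, their sequences of jump letters, and the order in which their jumps interleave, ties included. The number of classes is bounded, so we may treat one class.

Let $\tau_1<\dots<\tau_n$ be the distinct steps at which $x$ or $y$ jumps, and put $\tau_0=-1$ and $\tau_{n+1}=t$. For $\tau_j<u<\tau_{j+1}$, the matrix at step $u$ is a matrix $\Gamma_j^u$ that depends only on $j$ and $u$. Put

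$$
U_j(\tau,\tau')=\mathbb 1[\tau<\tau']\,\Gamma_j^{\tau+1}\cdots\Gamma_j^{\tau'-1}.
$$

Also fix the matrix indices at both ends of every $U_j$, which is again a bounded number of choices. The contribution to the sum takes the form

$$
\sum g(y)\prod_{j=1}^n c_j(\tau_j)\prod_{j=0}^n u_j(\tau_j,\tau_{j+1}), \tag{B1}
$$

up to a constant factor. Here $u_j$ is an entry of $U_j$, and $c_j$ is an entry of the matrix at step $\tau_j$.

Call $\tau_j$ *outer* if $x$ jumps there, and *inner* otherwise. The sum in (B1) runs over the inner variables. They may range freely over $\{0,\dots,t-1\}$, with $g$ extended by zero, because the $u_j$ enforce the order. There are at most $m$ outer variables. The function $g$ has at most $m$ arguments, which include all the inner variables.

We maintain a table $F$, initially $g$, with at most $m$ arguments that include all inner variables not yet summed. Whenever all variables of an unused factor are arguments of $F$, we multiply that factor into $F$. This costs $O(t^m)$. Tabulating the factor costs $O(t)$ if it has one variable, and $O(t^2)$ if it has two, which requires $m\geq2$.

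After this, each remaining inner variable occurs in at most two unused factors. Each such factor joins it to an outer variable that is not an argument of $F$. One of three moves is always available.

1. *Some inner variable occurs in no unused factor.* Sum over it.

2. *Some inner variable $\tau$ occurs in exactly one unused factor,* say $u_j(\tau,\tau')$. With the other arguments fixed, the matrix $S(\tau')=\sum_\tau F(\tau)U_j(\tau,\tau')$ satisfies
$$
S(0)=0,\qquad S(\tau'+1)=S(\tau')\,\Gamma_j^{\tau'}+F(\tau')\,I.
$$
Its relevant entry is the new table, in which $\tau'$ replaces $\tau$. A factor $u_{j-1}(\tau',\tau)$ is handled by the same recursion run backwards.

3. *Each of the $r\ge1$ remaining inner variables occurs in two unused factors.* Their left neighbors, together with the right neighbor of the last one, are $r+1$ distinct outer variables that are not arguments of $F$. So $F$ has at most $r+(m-r-1)=m-1$ arguments. Add one of these neighbors as a dummy argument. Move 2 then becomes available.

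Each move costs $O(t^m)$ and leaves at most $m$ arguments. After boundedly many moves no inner variable remains. We then add the missing outer variables and multiply in the remaining factors. ∎

*Precision.* All $\theta$ lie in $[0,1]$, and the matrices $A$ and $\Gamma$ have absolute row sums at most $1$. Errors therefore accumulate additively in each recursion over time. In fixed-point arithmetic, the error of an outgoing message is at most $NT^{O(1)}$ times the sum of the rounding unit and the largest incoming error. On a tree, a chain of dependent messages has fewer than $N$ edges. Hence $B+O(N\log(NT))$ bits suffice, which completes the proof of Theorem 1.

## Appendix C: Proof of the lower bound for arbitrary schemes

### 1. A star whose marginals form an $L$-fold sum

Number the visible transitions $r=1,\dots,L$. The last one leaves the largest non-trivial state $a^*$.

The center $o$ starts in state $0$, and the leaves have a common initial law $\pi$. For each $r$, leaf $k$ carries a non-increasing sequence $u_{kr}(1),\dots,u_{kr}(n)$ in $(0,1]$. Put $u_{kr}(0)=1$ and $\rho_{kr}(j)=u_{kr}(j)/u_{kr}(j-1)$.

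All rates equal $1$ unless stated otherwise. We regard each factor in (2) as an independent coin that may send a signal to jump.

Time is divided into stages $a=0,\dots,a^*$. Stage $a$ opens with three blocks:

- $K$ steps in which each leaf has $s(b)=\eta_{ab}$ for $b<K-1$;
- one step with $q_{ko}(a,c)=\zeta_{ac}$ for $c\in C_a$;
- $K$ steps with $s_o(b)=0$ for $a<b<K-1$.

The constants $\eta,\zeta$ are chosen below. The third block absorbs a center that has already passed state $a$.

The stage ends with a window of $n+2$ steps, numbered by $j$. If $a\to a+1$ is hidden, we set $s_o(a)=0$ at the last step. Otherwise let $r$ be its number, and distinguish three cases.

**(a) $r<L$, and (ii) or (iii) holds.** Fix one of these conditions and its witnesses. Set $s_o(a)=1-1/(n+1-j)$ for $j\le n$, so that the center jumps at a uniform step $J\in\{1,\dots,n\}$.

Activate a single coupling on each edge. For (ii) it is $q_{ko}(a+1,c)$ with $c\in C_{a+1}$. For (iii) it is $q_{ok}(b,a)$ or $q_{ok}(b,a+1)$, whichever the scheme allows.

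If the coupling involves the center in state $a$, give it the value $\rho_{kr}(j)$ for $j\le n$, and put $x_r=J$. If it involves the center in state $a+1$, give it the value $\rho_{kr}(n+2-j)$ for $2\le j\le n+1$, and put $x_r=n+1-J$. In both cases the edge carries no signal with probability $u_{kr}(x_r)$.

**(b) $r<L$, and only (i) holds.** Pick $c\in C_a$. For $j\le n$, set $q_{ko}(a,c)=\rho_{kr}(j)$ at step $j$, and $s_o(a+1)=1-1/j$ at step $j+1$. Set $s_o(a)=0$ at step $n+2$.

Let $x_r+1$ be the last step at which the spontaneous coin of state $a+1$ fires. Then $x_r$ is uniform on $\{1,\dots,n\}$, since $x^{-1}\prod_{j=x+1}^n(1-1/j)=1/n$. The center ends the window in $a+1$ if and only if no leaf signals at steps $1,\dots,x_r$. A leaf in state $c$ is silent during these steps with probability $u_{kr}(x_r)$.

**(c) $r=L$.** Pick $c\in C_{a^*}$ and set $q_{ko}(a^*,c)=\rho_{kL}(j)$ for $j\le n$.

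Let $\Phi$ be the probability that the center is in $a^*$ after step $x_L$ of the last window, averaged over $x_L\in\{1,\dots,n\}$. This event occurs exactly when no leaf has caused the center to overshoot its stage.

The variables $x_1,\dots,x_{L-1}$ are independent and are determined by the center's own coins. Given them, the conditions on different leaves are independent. Therefore

$$
\Phi=n^{-L}\sum_{x_1,\dots,x_L}\ \prod_k h\big(u_{k1}(x_1),\dots,u_{kL}(x_L)\big),\qquad h(u)=\pi\cdot\mathbf h(u). \tag{C1}
$$

The column $\mathbf h(u)$ is a time-ordered product of matrices applied to the all-ones vector $\mathbf 1$. The opening blocks contribute the leaf's transition matrices, given by $\eta$, and diagonal matrices, given by $\zeta$.

If window $r$ uses (iii), it contributes the matrix that keeps $b$ with probability $u_r$, moves it to $b+1$ otherwise, and fixes all other states. Any other visible window contributes the identity with entry $(c,c)$ replaced by $u_r$. In particular, $\mathbf h$ is affine in each $u_r$ and does not depend on $n$.

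### 2. A leaf that tests a clause

**Property 4.** There are rationals $\eta,\zeta,u_r^{(0)},u_r^{(1)}$ in $(0,1)$, and a rational vector $\pi^*$ whose entries sum to $1$ but may be negative, such that for $\epsilon\in\{0,1\}^L$,

$$
\pi^*\cdot\mathbf h\big(u_1^{(\epsilon_1)},\dots,u_L^{(\epsilon_L)}\big)=0\iff\epsilon=(1,\dots,1).
$$

*Proof.* We first show that, for each $r$, the vectors $\mathbf h$ and $\partial_r\mathbf h=\partial\mathbf h/\partial u_r$ are linearly independent at some value of $(u,\eta,\zeta)$. Set all parameters other than $u_r$ to $1$.

If window $r$ does not use (iii), then $\mathbf h_c=u_r$ and the other entries are $1$.

If it uses (iii) with witnesses $b,c,a'$, change $\zeta_{a'c}$ to $1/2$, and change $\eta_{a'b'}$ to $0$ for $b<b'<c$. Stage $a'$ comes after window $r$. Hence $\mathbf h_b=1-u_r/2$ if $c=b$, and $\mathbf h_b=(1+u_r)/2$ if $c>b$. The other entries are positive constants.

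This gives independence in each case. The case $r=L$ also shows that $\mathbf h$ and $\mathbf 1$ are independent somewhere. Each of these conditions says that some polynomial is nonzero, so all of them hold at a common rational point $(u^{(1)},\eta,\zeta)$ of the open unit cube.

At that point, the linear forms $\pi\cdot\mathbf 1$ and $\pi\cdot\partial_r\mathbf h$ are not identically zero on the hyperplane $\pi\cdot\mathbf h=0$. Choose a rational $\pi^*$ in the hyperplane at which none of them vanishes, and normalize it.

For any nonempty set of coordinates, fix the others at $u^{(1)}$. Then $\pi^*\cdot\mathbf h$ is a nonzero polynomial in the chosen coordinates, because it has a nonzero derivative. Choose $u^{(0)}$ outside the zero sets of these finitely many polynomials. ∎

### 3. The reduction

Take a CNF formula with $m$ variables and $d=\mathrm{poly}(m)$ clauses. Split the variables into $L$ groups, padded so that each has $n=2^{\lceil m/L\rceil}$ assignments.

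Use two identical leaves for each clause. Put $\epsilon_{kr}(x)=0$ if assignment $x$ of group $r$ satisfies the clause of leaf $k$, and $\epsilon_{kr}(x)=1$ otherwise. For a parameter $z$, set

$$
u_{kr}(x)=(1-z)\Big(1-\frac{x}{n+1}\Big)+z\,u_r^{(\epsilon_{kr}(x))},\qquad \pi=\frac{1-z}{K}\mathbf 1+z\,\pi^*.
$$

The right side of (C1) becomes a polynomial $\Phi(z)$ of degree at most $D=2d(L+1)$. At $z=1$ its terms are squares. By Property 4, $\Phi(1)=0$ if the formula is unsatisfiable, and $\Phi(1)\ge n^{-L}2^{-O(d)}$ otherwise.

For $0\le z\le\kappa/n$, with a small rational constant $\kappa>0$, the vector $\pi$ is a probability law and the sequences $u_{kr}$ are non-increasing. So $\Phi(z)$ is an average of marginals of a valid instance with $T=O(n)$ and $N=2d+1$.

Evaluate it at $D+1$ equally spaced points of this interval and extrapolate to $z=1$. The Lagrange coefficients are at most $(nD/\kappa)^D$ in absolute value, so $B=O(d\log(nd))$ bits decide satisfiability.

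We may assume $\delta\leq1$. An algorithm with the running time in Theorem 2 would then solve $k$-SAT in time $2^{(1-\delta/L)m}\,\mathrm{poly}(m)$ for every $k$. This contradicts SETH. ∎

## Appendix D: Proof of the lower bound on the size of the messages

### 1. Reduction to a rank

Let $H=\lceil M\log_2(T+1)\rceil$ and $n=\lfloor(T-2H)/M\rfloor-1$. Join the roots of two complete binary trees of depth $H$ by an edge, which is the edge of the theorem. The left leaves are *sources*, the right leaves are *probes*, and the other nodes are *relays*.

Attach to each of these nodes $M-1$ pendant nodes, starting in states $1,\dots,M-1$. When frozen, they supply arbitrary factors $s(a)$. The maximum degree is $M+2$.

Source $\nu$ starts in state $0$ with probability $p_\nu$, in which case we call it *on*, and otherwise starts in state $M$. Relays and probes start in state $0$.

Let $\mathcal J$ be the Jacobian of the probabilities $\Pr(\sigma^t_{\rm probe}=M-1)$ with respect to $p$, with one row for each source. Its entries are polynomials in $p$ and the rates. It suffices to show that some minor of order $n^M$ is a nonzero polynomial.

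Indeed, for almost all rates this minor is then nonzero at some interior point $p$. By the inverse function theorem, the marginals are locally injective in $n^M$ of the coordinates of $p$. The transmitted numbers determine the marginals, so they are locally injective too. They are also continuous, so by invariance of domain there are at least $n^M$ of them.

### 2. A convenient evaluation point

To show that a polynomial is nonzero we may evaluate it outside the physical range. Orient the edges from the sources towards the probes, and set $q=1$ against this orientation. Assign the following values, where $q$ refers to incoming edges and $1\le a<M$.

| Node | $s(0)$ | $q(0,1)$ | $s(a)$ | $q(a,a)$ |
|---|---|---|---|---|
| source | $y_0$ | – | $y_a$ | – |
| relay | $1$ | $0$ | $\varepsilon$ | $1/\varepsilon$ |
| probe | $z_0$ | $0$ | $\varepsilon$ | $z_a/\varepsilon$ |

The source parameters $y$ run over a grid with $T+1$ distinct values in $(0,1)$ for each coordinate. The probe parameters $(z_0,\dots,z_{M-2})$ run over a grid with $n$ such values for each coordinate, and $z_{M-1}=1$. Surplus leaves repeat grid points.

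The marginals are affine in each $p_\nu$. At $p=0$, row $\nu$ of $\mathcal J$ is thus the difference between the marginals with only $\nu$ on and the marginals with no source on.

In these two situations, each relay or probe has at most one predecessor that ever visits the states $1,\dots,M-1$. Its staying weights are therefore $0$, $1$, $z_a$ or $\varepsilon$. Hence $\mathcal J$ is a polynomial in $\varepsilon$, and it is enough to bound its rank at $\varepsilon=0$.

### 3. The rank

At $\varepsilon=0$, each relay downstream of the active source copies its predecessor with a delay of one step. Let $\ell_0,\dots,\ell_{M-1}\geq1$ be the sojourn times of that source. The parent of each probe then enters state $a$ at time

$$
\tau_a=2H+\ell_0+\dots+\ell_{a-1}.
$$

Let $g(\ell)$ be the vector of probe marginals given $\ell$, indexed by $(z,t)$. It depends only on the values $\min(\ell_a,T+1)$.

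The $\ell_a$ are independent, with $\Pr(\ell_a>j)=y_a^j$. By Vandermonde's determinant, the laws of the truncated sojourn times span all functions on $\{1,\dots,T+1\}^M$. The row space of $\mathcal J$ therefore contains every difference $g(\ell)-g(\ell')$.

At $\varepsilon=0$ a probe obeys three rules:

- If it is level with its parent in state $a$, it stays with probability $z_a$.
- If it is one state behind, it jumps.
- If it is ahead, it jumps at every step, and so remains ahead until it is absorbed.

Take $\ell_0,\dots,\ell_{M-2}\in\{2,\dots,n+1\}$. Then $\tau_{M-1}\le t_0$, where $t_0=2H+(M-1)(n+1)$. To be in state $M-1$ at a time $t>t_0$, the probe must be level with its parent at each time $\tau_a-1$, for $1\le a\le M-1$.

The first of these events has probability $z_0^{\tau_1-1}$. From time $\tau_a-1$, the probe enters state $a$ either together with its parent or one step later. For $a\le M-2$, it is thus level again at time $\tau_{a+1}-1$ with probability

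$$
(1-z_{a-1})z_a^{\ell_a-1}+z_{a-1}z_a^{\ell_a-2}.
$$

Once in state $M-1$, it stays there up to and including time $\tau_M$. Consequently, for $t>t_0$,

$$
g_{z,t}(\ell)=\mathbb 1[t\le\tau_M]\;\kappa(z)\prod_{a=0}^{M-2}z_a^{\ell_a},
$$

where $\kappa(z)>0$ does not depend on $\ell$ or $t$.

Let $t$ and $\tau_M$ range over $\{t_0+2,\dots,t_0+n+1\}$. These times are at most $T$. Subtracting the vector with $\tau_M-1$ in place of $\tau_M$ shows that the row space, restricted to these columns, contains the $n^M$ vectors

$$
\mathbb 1[t=\tau_M]\;\kappa(z)\prod_{a=0}^{M-2}z_a^{\ell_a}.
$$

Up to nonzero column factors, they form the tensor product of an identity matrix and $M-1$ Vandermonde matrices, each of order $n$. The rank is therefore at least $n^M=(1-o(1))(T/M)^M$. ∎
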